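\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title{Fast computation and certification of the zeros of the Selberg zeta-function}
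\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Booker and Platt showed that Turing's method can prove the completeness of a list of zeros of the Selberg zeta-function of the modular surface. Producing the list is far more expensive: a single zero at height $T$ takes about $T^3$ operations by Hejhal's algorithm. In this paper we show, unconditionally, that all of the roughly $T/6$ zeros with height in $[T,T+1]$ can be found and proved complete in expected time $O(T^{1.52})$, with a certificate that can be checked in time $O(T^{1+\varepsilon})$. A single Maass form, with its first $T$ Hecke eigenvalues, can be computed in expected time $O(T^{1+\varepsilon})$.
\end{abstract}

\maketitle

\section{Introduction}
A numerical study of the zeros of a zeta-function has two parts: one has to find the zeros, and one has to prove that none was overlooked. For the Riemann zeta-function both parts are cheap. The algorithm of Odlyzko and Sch\"onhage \cite{OS} evaluates the function at height $T$ for an average of $T^\varepsilon$ operations per value, and the method of Turing \cite{turing} checks the resulting list for completeness.

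In \cite{BP}, Booker and Platt made Turing's method rigorous for the Selberg zeta-function of $\PSL(2,\Z)\backslash\H$. Let $\{f_j\}_{j\ge1}$ be an orthonormal basis of Hecke--Maass cuspforms, with Laplace eigenvalues $\frac14+r_j^2$, $0<r_1\le r_2\le\cdots$, and Hecke eigenvalues $\lambda_j(n)$. The zeros in question are $\frac12+ir_j$, and their counting function $N(t)=\#\{j:r_j\le t\}$ is asymptotic to $t^2/12$. It is proved in \cite{BP} that there are $2\,184$ of them up to height $177.75$, all simple.

Turing's method applies to a list whose entries have already been found and certified, and that is where the cost lies. The standard tool is the algorithm of Hejhal \cite{hejhal}, which solves dense linear systems of order proportional to $T$. Then \cite{then1} reports a running time that grows like $T^3$, amounting to four weeks for one form at height $40\,000$; in \cite{then2} he adapted the method to long runs of consecutive forms. Booker, Str\"ombergsson and Venkatesh \cite{BSV} proved that the $r_j$ can be computed in polynomial time, and further rigorous methods are given in \cite{child,SH,LD}. To our knowledge, no published method, rigorous or heuristic, finds even one zero at height $T$ with fewer than about $T^2$ operations.

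We show that all of the zeros in a unit interval can be found in less time than that. Running times are measured in bit operations.

\begin{theorem}\label{th:zeros}
For every sufficiently small rational $\eta>0$ there are a constant $T_0$ and a probabilistic algorithm with the following property. Given an integer $T\ge T_0$, it outputs a list of pairs $(j,\tilde r_j)$, which includes every $j$ with $r_j\in[T,T+1]$, such that
$$
|\tilde r_j-r_j|\le\exp(-T^\eta).
$$
The output is always correct, and the expected running time is $O(T^{1.52})$.
\end{theorem}

The zeros are thus listed with multiplicity and with their true indices, at an average cost of $O(T^{0.52})$ each. This is much less than the time needed to write down the Fourier expansion of one form. Summing over unit intervals gives the following.

\begin{corollary}\label{cor:all}
All of the $r_j\in[T_0,T]$ can be computed, each to within $\exp(-\lfloor r_j\rfloor^\eta)$, and the list proved complete, in expected time $O(T^{2.52})$.
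\end{corollary}

Once a list has been computed, both its accuracy and its completeness can be checked at a cost of $T^\varepsilon$ per zero.

\begin{theorem}\label{th:cert}
Let $\varepsilon>0$, and let $\eta$ be small in terms of $\varepsilon$. The algorithm of Theorem~\ref{th:zeros} can attach to its list a certificate, which a probabilistic verifier checks in time $O(T^{1+\varepsilon})$. The verifier always accepts the output of the algorithm. It accepts an inaccurate or incomplete list, whatever certificate is attached, with probability at most $\exp(-T^\eta)$.
\end{theorem}

The same tools compute an individual form, from scratch, in time almost linear in the length of the answer.

\begin{theorem}\label{th:form}
Let $\varepsilon>0$, and let $\eta$ be small in terms of $\varepsilon$. There is a probabilistic algorithm which, given an integer $T\ge T_0$, runs in expected time $O(T^{1+\varepsilon})$ and outputs $r_j$ and $\lambda_j(1),\ldots,\lambda_j(T)$ to within $\exp(-T^\eta)$, for some $j$ with $r_j\in[T-1,T+2]$. The probability of an incorrect answer is at most $\exp(-T^\eta)$. With at most $T^\varepsilon$ exceptions, each form with $r_j\in[T,T+1]$ is produced with probability at least $T^{-1-\varepsilon}$.
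\end{theorem}

\begin{remarks}\
\begin{enumerate}
\item Theorems~\ref{th:cert} and \ref{th:form} are optimal up to the factor $T^\varepsilon$, since the verifier must read, and the algorithm must print, $\gg T$ numbers.
\item The exponent that we obtain in Theorem~\ref{th:zeros} is $2-1/\beta+O(\eta)$, where $n^\beta$ is the cost of multiplying an $n\times n$ matrix by an $n\times\sqrt n$ matrix. By Le Gall \cite[Table~1]{legall} we may take $\beta=2.05$. Schoolbook multiplication has $\beta=\frac52$ and already gives the exponent $\frac85+O(\eta)$.
\item We do not improve Selberg's bound $O(t/\log t)$ for the remainder in Weyl's law, and the true size of its mean, discussed in \cite{BP}, remains unknown. In particular, one cannot exclude zeros of multiplicity $\asymp T/\log T$. Our running times hold even if such zeros exist, because we separate the forms by their Hecke eigenvalues and not by the $r_j$.
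\item The results are asymptotic. We have not implemented the algorithms, and our choice of parameters makes $T_0$ very large. The finitely many zeros below $T_0$ are covered by \cite{BSV}.
\item Several ingredients are borrowed. The Appendix uses the multiple evaluation technique of \cite{OS}. Seymour-Howell \cite{SH} builds Gram matrices from a trace formula and the Hecke relations, as we do in Section~\ref{sec:table}. That most forms are distinguished by small primes goes back to Duke and Kowalski \cite{DK}. Splitting a commutative algebra by random elements \cite{CZ}, baby steps and giant steps \cite{BK} and random checking \cite{freivalds} are standard in computer algebra, and Lemma~\ref{lem:prony} is a version of Prony's method.
\end{enumerate}
\end{remarks}

The paper is organized as follows. In Section~\ref{sec:kuz} we show that the matrix given by the Kuznetsov formula can be applied to a vector in almost linear time. Section~\ref{sec:mult} uses this to multiply by functions of the Hecke eigenvalues at the same cost. In Section~\ref{sec:sort} we sort the forms into cells, and in Section~\ref{sec:table} we compute a table of moments for all of the cells. Section~\ref{sec:proofs} turns the table into a minorant of the spectral counting measure, applies Turing's test to it, and proves the theorems. Appendix~\ref{app} collects the numerical routines.

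\subsection{A sorting problem}
We first describe the idea, ignoring factors of $T^\varepsilon$. There are about $T$ forms near height $T$. To isolate one of them with the Laplacian alone takes a polynomial of degree at least $T$. However, the Hecke operators commute, so we can impose several conditions in turn, each of low degree and each discarding all but a proportion $T^{-\eta}$ of the remaining forms. After $O(1/\eta)$ conditions one form is left. Multiplying by Hecke eigenvalues lengthens a Dirichlet polynomial, but we will see how to shorten it again to length $T$ in time $T$. This gives Theorem~\ref{th:form}.

For Theorem~\ref{th:zeros} we stop halfway, at a block of about $\sqrt T$ forms. The same computation gives a weighted sum of $\lambda_j(n)$ over the block for every $n\le T$, and hence of $\lambda_j(p)\lambda_j(p')$ for all primes $p,p'\le\sqrt T$. These numbers suffice to finish sorting the block using matrices of order $\sqrt T$, at a further cost close to $T$. As there are $\sqrt T$ blocks, the total is close to $T^{3/2}$.

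\subsection{Notation}
From now on $\eta$ is fixed, $T$ is large in terms of $\eta$, and
$$
B=\lceil T^\eta\rceil,\qquad H=B^{40},\qquad\cJ=\{j:|r_j-T|\le2H\}.
$$
The exponents in $B^{O(1)}$ and $T^{O(1)}$, and the constants $C,C_0,C_1,C_2$, are absolute. Other implied constants may depend on $\eta$. A quantity is \emph{negligible} if it is $O(e^{-aH})$ for some absolute $a>0$. Arithmetic is carried out with $B^{O(1)}$ bits, so that rounding errors are negligible.

We write
$$
f_j(x+iy)=\rho_j\sqrt y\sum_{n\ne0}\lambda_j(n)K_{ir_j}(2\pi|n|y)e^{2\pi inx},\qquad w_j=\frac{|\rho_j|^2}{\cosh\pi r_j},
$$
where $\lambda_j(n)$ is real and $\lambda_j(-n)=\pm\lambda_j(n)$ according to the parity of $f_j$. We have $|\lambda_j(n)|\le d(|n|)|n|^{7/64}$ by \cite{KS}, and $w_j=r_j^{o(1)}$ by \cite{iwaniec,HL}. In particular $B^{-1/4}\le w_j\le B^{1/4}$ for $j\in\cJ$. By Weyl's law with Selberg's remainder \cite{hejhal2}, we have $\#\cJ\ll TH$, and $[T,T+1]$ contains $\gg T$ of the $r_j$.

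Let $\cH$ be the Hilbert space of functions of $j$ with inner product $\langle f,g\rangle=\sum_jw_jf(j)\overline{g(j)}$. We regard a function of $r$ as a function of $j$ by evaluating it at $r_j$.

\section{The Kuznetsov formula for $\PSL(2,\Z)$}\label{sec:kuz}

We use the following form of the formula; see \cite[Theorems~2.2 and 2.4]{motohashi}.

\begin{proposition}[The Kuznetsov formula]\label{prop:kuz}
Let $h$ be even, holomorphic and rapidly decreasing on $|\Im r|\le1$. Let $m,n\ne0$, let $\pm$ be the sign of $mn$, and put $d_r(n)=\sum_{ab=|n|}(a/b)^{ir}$. Then
\begin{align*}
\sum_jw_j\lambda_j(m)\lambda_j(n)h(r_j)={}&\frac{\delta_{m,n}}{\pi^2}\int_\R r\tanh(\pi r)h(r)\dif r-\frac1\pi\int_\R\frac{d_r(m)d_r(n)}{|\zeta(1+2ir)|^2}h(r)\dif r\\
&+\sum_{c\ge1}\frac{S(m,n;c)}c\,h^\pm\!\left(\frac{4\pi\sqrt{|mn|}}c\right),
\end{align*}
where, with $(Z^+,s^+)=(J,\cosh)$ and $(Z^-,s^-)=(I,\sinh)$,
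\begin{equation}\label{eq:hpm}
h^\pm(x)=\frac{2i}\pi\int_\R\frac{rh(r)}{\cosh\pi r}Z^\pm_{2ir}(x)\dif r
=\frac2{\pi^2}\int_\R\cos(xs^\pm(u))\int_\R r\tanh(\pi r)h(r)e^{2iru}\dif r\dif u.
\end{equation}
\end{proposition}

The second expression in \eqref{eq:hpm} comes from the Mehler--Sonine integrals for the Bessel functions.

\subsection{Packets}
For $k=1,2$, define
$$
\chi_k(r)=\frac1{\sqrt{\pi H}}\int_{-3kH}^{3kH}e^{-(r-T-u)^2/H}\dif u.
$$
For real $x,y$ and $d\ge0$ we have $0<\chi_k(x)<1$, $|\chi_k(x+iy)|\le e^{y^2/H}\chi_k(x)$, and
\begin{equation}\label{eq:chi}
\chi_k(x)\le e^{-d^2/H}\ \text{ if }|x-T|\ge3kH+d,\qquad
1-\chi_k(x)\le e^{-d^2/H}\ \text{ if }|x-T|\le3kH-d.
\end{equation}
For $n\ne0$ and $t\in\frac{2\pi}{20H}\Z$, set
$$
e_{n,t}(j)=\chi_2(r_j)e^{itr_j}\lambda_j(n).
$$
We have $\|e_{n,t}\|\ll T|n|^{1/8}$. We call $|n|e^{|t|}$ the \emph{length} of $e_{n,t}$. There are $O(YH)$ of these functions of length at most $Y$, and a \emph{packet of length $Y$} is a linear combination of them, stored as its list of coefficients. The aim of this section is the following.

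\begin{proposition}\label{prop:gram}
Let $T\le Y\le TB^{O(1)}$, and let $P$ be a packet of length $Y$ with coefficients bounded by $1$. The inner products of $P$ with all $e_{n,t}$ of length at most $Y$ can be computed, with negligible error, in time $TB^{O(1)}$.
\end{proposition}

\subsection{The Bessel transforms}
For $|\tau|\le2\log Y$, let $h_0(r)=\chi_2(r)^2e^{i\tau r}$ and $h(r)=h_0(r)+h_0(-r)$. Put
$$
g(u)=\frac4{\pi^2}\int_\R rh_0(r)e^{2iru}\dif r,\qquad
k^\pm(x)=\int_{|2u+\tau|\le4}g(u)\cos(xs^\pm(u))\dif u.
$$

\begin{lemma}\label{lem:bessel}
The difference $h^\pm(x)-k^\pm(x)$ is negligible, uniformly for $x>0$. If $x\le\frac18Te^{-|\tau|/2}$ then $x^{-2/3}h^\pm(x)$ is negligible.
\end{lemma}
\begin{proof}
In the second expression in \eqref{eq:hpm} we may replace $h$ by $2h_0$, since $\cos(xs^\pm(u))$ is even in $u$. The function $r(\tanh\pi r-1)h_0(r)$ has negligible $L^1$-norm on the lines $\Im r=\pm\frac14$. Hence its Fourier transform has negligible $L^1$-norm, and we may replace $\tanh\pi r$ by $1$.

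Write $2u+\tau=a+ib$ with $0\le b\le2$. Moving the integral that defines $g$ to $\Im r=aH/4$, we find that
\begin{equation}\label{eq:g}
g(u)\ll T^2(1+|a|)\exp\bigl(-Ha^2/8-b(T-8H)\bigr).
\end{equation}
The case $b=0$ gives the first claim.

Suppose that $x\le\frac18Te^{-|\tau|/2}$. For $|a|\le4$ we have $|\Im s^\pm(u)|\le\frac b2e^{|\tau|/2+2}$, so that $|\cos(xs^\pm(u))|\le e^{bT/2}$. We replace the path in $k^\pm$ by the other three sides of the rectangle $|a|\le4$, $0\le b\le2$. By \eqref{eq:g} each side makes a negligible contribution, so $h^\pm(x)$ is negligible. This suffices for $x\ge1$. For $x\le1$, we move the first integral in \eqref{eq:hpm} to $\Im r=-\frac38$, where $Z^\pm_{2ir}(x)\ll x^{3/4}/|\Gamma(2ir+\frac12)|$, and obtain $h^\pm(x)\ll T^{O(1)}x^{3/4}$. The geometric mean of the two bounds, with weights $\frac19$ and $\frac89$, gives the claim.
\end{proof}

We record a case of the spectral large sieve inequality that follows at once.

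\begin{lemma}\label{lem:sieve}
For $M\le\sqrt T$ and $a_m\in\C$, we have
$$
\sum_{j\in\cJ}\Bigl|\sum_{m=1}^Ma_m\lambda_j(m)\Bigr|^2\ll THB^{1/4}\sum_{m=1}^M|a_m|^2.
$$
\end{lemma}
\begin{proof}
Take $\tau=0$, so that $h\ge0$ on $\R$ and $w_jh(r_j)\gg B^{-1/4}$ on $\cJ$. Multiply the Kuznetsov formula by $a_m\overline{a_n}$ and sum. The diagonal term is $O(TH\sum|a_m|^2)$, the continuous spectrum makes a non-positive contribution, and Lemma~\ref{lem:bessel} and Weil's bound dispose of the Kloosterman sums.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gram}}
There are $B^{O(1)}$ pairs $(t,t')$, so it suffices to compute $\sum_ma_m\langle e_{m,t},e_{n,t'}\rangle$ for one pair, where $|m|\le Ye^{-|t|}$ and $|n|\le Ye^{-|t'|}$. Up to a negligible error, the inner product is the left-hand side of the Kuznetsov formula with $h$ as above and $\tau=t-t'$. The diagonal term is a single integral.

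\subsubsection{The continuous spectrum}
By symmetry and \eqref{eq:chi} we may restrict to $|r-T|\le8H$. The integrand continues holomorphically, with size $T^{O(1)}$, to within distance $1/B$ of this interval, by the classical zero-free region for $\zeta$. Lemma~\ref{lem:quad} replaces the integral by a sum over $B^{O(1)}$ nodes, independent of $m$ and $n$. At each node the variables $m$ and $n$ are separated. A sieve computes all of the $d_r(n)$, and Euler--Maclaurin summation computes $\zeta(1+2ir)$, in time $TB^{O(1)}$.

\subsubsection{The Kloosterman sums}
The argument of $h^\pm$ is at most $x_0/c$, where $x_0=4\pi Ye^{-|\tau|/2}$. By Lemma~\ref{lem:bessel} and Weil's bound we may restrict to $c\le32\pi Y/T=B^{O(1)}$ and replace $h^\pm$ by $k^\pm$. We fix $c$, the signs of $m$ and $n$, and their classes modulo $c$. This fixes $S(m,n;c)$ and leaves us with the sums
$$
\sum_ma_mf\bigl(\log(4\pi/c)+\tfrac12\log|m|+\tfrac12\log|n|\bigr),\qquad f(z)=k^\pm(e^z).
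$$
On the range of integration in $k^\pm$ we have $x_0|s^\pm(u)|\ll Y$. Hence $f(z)\ll T^2$ within distance $1/Y$ of the relevant real interval, which has length $O(\log T)$. After rescaling by $Y$, Lemma~\ref{lem:conv} computes the sums in time $TB^{O(1)}$, given the values of $k^\pm$ at $TB^{O(1)}$ points $x\ll x_0$.

To obtain those values, we apply Lemma~\ref{lem:quad} to the integral over $u$, using discs of radius $1/Y$. This needs $TB^{O(1)}$ nodes $u_\nu$. Each $g(u_\nu)$ is computed in time $B^{O(1)}$, since the integral over $r$ may be truncated to an interval of length $B^{O(1)}$. What remains are sums over $\nu$ of multiples of $\exp(\pm ixs^\pm(u_\nu))$, with phases $O(Y)$, and these are covered by the last part of Lemma~\ref{lem:conv}. \qed

\section{Multiplying by Hecke eigenvalues}\label{sec:mult}

\subsection{Shortening a packet}
The next result rebuilds an element of $\cH$, near height $T$, from the inner products that we have just learnt to compute.

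\begin{proposition}\label{prop:frame}
There are $X\asymp TH$ and numbers $v(n,t,t')\ll T^{O(1)}$, each computable with negligible error in time $B^{O(1)}$, such that the operator
$$
f\mapsto\chi_1^2f-\sum_{|n|e^{|t|},\,|n|e^{|t'|}\le X}v(n,t,t')\langle f,e_{n,t'}\rangle e_{n,t}
$$
on $\cH$ has negligible norm.
\end{proposition}

For the proof we define, for $r,r'\in\C$ and any $\sigma\ge2+|\Im r|+|\Im r'|$,
$$
V_n(r,r')=\frac{\cosh\frac\pi2(r+r')}{8\pi i}\int_{\Re s=\sigma}\frac{(2s-1)\zeta(2s)}{(\pi^2|n|)^s}\prod_{\pm,\pm}\Gamma\Bigl(\frac{s\pm ir\pm ir'}2\Bigr)\dif s.
$$
This is independent of $\sigma$ and entire in $(r,r')$.

\begin{lemma}\label{lem:V}
We have
\begin{equation}\label{eq:RS}
\sum_{n\ne0}V_n(r_k,r_j)\lambda_k(n)\lambda_j(n)=\frac{\delta_{j,k}}{w_j},
\end{equation}
and for every admissible $\sigma$,
\begin{equation}\label{eq:Vbound}
|V_n(r,r')|\le\Bigl(\frac{C(\sigma+|r+r'|)(\sigma+|r-r'|)}{|n|}\Bigr)^\sigma.
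\end{equation}
\end{lemma}
\begin{proof}
The completed Eisenstein series $E^*(z,s)=\pi^{-s}\Gamma(s)\zeta(2s)E(z,s)$ is invariant under $s\mapsto1-s$. Its only poles are at $1$ and $0$, with residues $\frac12$ and $-\frac12$. Unfolding gives
$$
\Lambda(s):=\int_{\PSL(2,\Z)\backslash\H}f_k\overline{f_j}E^*(\cdot,s)
=\frac{\rho_k\overline{\rho_j}}8\zeta(2s)\prod_{\pm,\pm}\Gamma\Bigl(\frac{s\pm ir_k\pm ir_j}2\Bigr)\sum_{n\ne0}\frac{\lambda_k(n)\lambda_j(n)}{(\pi^2|n|)^s}.
$$
The function $(2s-1)\Lambda(s)$ decays rapidly in vertical strips, is odd under $s\mapsto1-s$, and has residue $\frac12\delta_{j,k}$ at both $0$ and $1$. Moving the contour from $\Re s=2$ to $\Re s=-1$, we get $\frac1{2\pi i}\int_{\Re s=2}(2s-1)\Lambda(s)\dif s=\frac12\delta_{j,k}$, which is \eqref{eq:RS}.

For \eqref{eq:Vbound} we use the estimate $|\Gamma(a+ib)|\ll(a+|b|)^ae^{-\pi|b|/2}$, uniform for $a\ge1$, which follows from Stirling's formula for $1\le a\le2$ and the recurrence. Write $y=\Im s$. The two factors containing $\pm(r+r')$, together with the hyperbolic cosine, are $\ll(\sigma+|r+r'|+|y|)^\sigma$. The other two are $\ll(\sigma+|r-r'|+|y|)^\sigma e^{-\pi|y|/2}$. Since $(A+|y|)^\sigma\le(4A)^\sigma e^{|y|/4}$ for $A\ge\sigma$, the bound follows on integrating over $y$.
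\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frame}]
Let $F_n(r,r')=\chi_1(r)\chi_1(r')V_n(r,r')$ and
$$
v(n,t,t')=\frac1{(20H)^2}\iint_{\R^2}F_n(r,r')e^{-itr+it'r'}\dif r\dif r'.
$$
Taking $\sigma=2$ in \eqref{eq:Vbound} shows that $v\ll T^{O(1)}$. The integrals over $r$, $r'$ and $s$ may all be truncated to ranges of length $B^{O(1)}$, so Lemma~\ref{lem:quad} computes $v$ in time $B^{O(1)}$.

By Poisson summation,
$$
\chi_2(r)\chi_2(r')\sum_{t,t'}v(n,t,t')e^{itr-it'r'}=\chi_2(r)\chi_2(r')\sum_{a,b\in\Z}F_n(r+20aH,r'+20bH).
$$
By \eqref{eq:chi}, the products $(1-\chi_2(r))\chi_1(r)$ and $\chi_2(r)\chi_1(r+20aH)$, $a\ne0$, are negligible and have Gaussian decay in $r$ and $a$. Thus for $r,r'>0$ the right-hand side differs from $F_n(r,r')$ by a negligible multiple of $n^{-2}(1+r)^{-3}(1+r')^{-3}$. We put $(r,r')=(r_k,r_j)$, multiply by $w_jf(j)\lambda_k(n)\lambda_j(n)$, and sum over $j$ and $n$. By \eqref{eq:RS} this proves the proposition without the restriction on lengths, the error having negligible Hilbert--Schmidt norm.

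To truncate the sum, move one of the two contours in $v$ by $\pm iH$ and take $\sigma=H+2$. The factor $\chi_1(x)$ absorbs $(1+|x-T|/H)^{2H+4}$ at the cost of $e^{O(H)}$, so that
$$
|v(n,t,t')|\le(C_0TH/|n|)^{H+2}e^{-H\max(|t|,|t'|)}
$$
for some $C_0\ge1$. With $X=3C_0TH$, the sum of $|v(n,t,t')|\,\|e_{n,t}\|\,\|e_{n,t'}\|$ over the omitted terms is at most $T^{O(1)}e^{-H}$.
\end{proof}

From now on $X$ has this meaning. Since $1-\chi_1$ is negligible on $\cJ$, we deduce that
\begin{equation}\label{eq:lower}
\sum_{|n|e^{|t|}\le X}|\langle f,e_{n,t}\rangle|^2\ge T^{-O(1)}\|f\|^2\qquad\text{for $f$ supported on }\cJ.
\end{equation}

\subsection{Filters}
Let $L\ll1$ be a positive integer, and put
$$
\vartheta_0(j)=\frac{r_j-T}{20H},\qquad\vartheta_i(j)=\sum_{p\le B}\theta_{i,p}\lambda_j(p)\quad(1\le i\le L),
$$
where the $\theta_{i,p}\in[-B^2,B^2]$ are given. Thus $|\vartheta_i(j)|\le B^4$ for $i\ge1$ and all $j$. We call a function $\phi:\R/\Z\to[-1,1]$ \emph{tame} if we can compute, in time $B^{O(1)}$, a trigonometric polynomial of degree at most $B^{30}$ that is uniformly within $e^{-B^8}$ of it. A \emph{filter} is a function
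$$
F(j)=1_{\cJ}(j)\prod_{i=0}^L\phi^{(i)}(\vartheta_i(j)),
$$
where the $\phi^{(i)}$ are tame and $\phi^{(0)}$ is supported in $[-\frac1{10},\frac1{10}]$.

\begin{proposition}\label{prop:filter}
Let $F$ be a filter and $P$ a packet of length $X$ with coefficients bounded by $T$. The inner products of $FP$ with all $e_{n,t}$ of length at most $X$ can be computed to within $T^{O(1)}e^{-B^8}$ in time $TB^{O(1)}$.
\end{proposition}
\begin{proof}
Let $P'$ be a packet of length $X$ with coefficients bounded by $A$, and let $i\ge1$. By the Hecke relations, $\vartheta_iP'$ is a packet of length $BX$. Applying Proposition~\ref{prop:gram} and then Proposition~\ref{prop:frame}, we obtain in time $TB^{O(1)}$ a packet of length $X$, with coefficients at most $T^{O(1)}A$, whose distance from $\chi_1^2\vartheta_iP'$ is a negligible multiple of $A$.

By Taylor's theorem, $\phi^{(i)}$ is within $2e^{-B^8}$, on $[-B^4,B^4]$, of a polynomial $Q_i$ of degree at most $B^{35}$ with coefficients at most $\exp(B^{31})$. With at most $LB^{35}$ steps of the kind just described, we compute a packet that approximates
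$$
P\prod_{i=1}^LQ_i(\chi_1^2\vartheta_i).
$$
In the process the coefficients and the errors grow by a factor of at most $\exp(B^{36})$. Since $H=B^{40}$, the total error is negligible. The product over $i$ is bounded by $2^L$ for all $j$, and on $\cJ$ it equals $\prod_{i\ge1}\phi^{(i)}(\vartheta_i)+O(e^{-B^8})$.

Finally we multiply by the trigonometric polynomial that approximates $\phi^{(0)}(\vartheta_0)$. This shifts each $t$ by less than $1$ and gives a packet of length $3X$. If $j\notin\cJ$ and $\phi^{(0)}(\vartheta_0(j))\ne0$ then $|r_j-T|\ge18H$, and such $j$ make a negligible contribution to $\|P\|$. Hence our packet is within $T^{O(1)}e^{-B^8}$ of $FP$, and we apply Proposition~\ref{prop:gram} once more.
\end{proof}

Our tame functions will be built as follows. For $B^{-10}\le\rho<1$, a \emph{$\rho$-bump} is the characteristic function of an arc of $\R/\Z$, convolved $B^9$ times with the uniform probability density on a centred interval of length $\rho B^{-9}$. It agrees with the characteristic function except within $\rho/2$ of the endpoints. Its $k$th Fourier coefficient is at most $(B^{19}/|k|)^{B^9}$, so the frequencies $|k|>B^{20}$ contribute $O(e^{-B^9})$. Hence a product of at most $B^2$ factors, each a bump or $\sin2\pi x$, is tame.

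\section{Sorting the spectrum}\label{sec:sort}
Fix a rational $\beta\in(2,\frac52]$ as in \S\ref{sub:matrix}, and let $M=\lfloor T^{1/\beta}\rfloor$.

\subsection{Orthogonality at the primes}
Let $\Omega(x)$ be the multiple of $(x-\frac12)^6(1-x)^61_{[1/2,1]}(x)$ with integral $1$, and put
$$
b_p^Y(j)=\Bigl(\frac{\Omega(p/Y)\log p}Y\Bigr)^{1/2}\lambda_j(p).
$$

\begin{lemma}\label{lem:orth}
There is a set $\cE\subset\cJ$ with $\#\cE\le B$ such that, for $Y\in\{B,M\}$, $j\in\cJ\setminus\cE$ and $k\in\cJ$,
$$
\sum_pb_p^Y(j)b_p^Y(k)=\delta_{j,k}+O\bigl((\log T)^{-4}\bigr).
$$
\end{lemma}
\begin{proof}
Forms of level $1$ are not dihedral, and no two of them are twists of one another. Hence $\Sym^2f_j$ is cuspidal on $\GL_3$ \cite{GJ} and determines $j$ \cite[Theorem~4.1.2]{ram}, and for $j\ne k$ the product $f_j\boxtimes f_k$ is cuspidal on $\GL_4$ \cite[Theorem~M]{ram}. The exterior squares of the Satake parameters of $f_j\boxtimes f_k$ are those of $\Sym^2f_j\boxplus\Sym^2f_k$, so $f_j\boxtimes f_k$ determines $\{j,k\}$ by \cite{JS}. All of these representations have analytic conductor $O(T^4)$.

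By Thorner and Zaman \cite[Theorem~1.2]{TZ}, the $L$-functions of the cuspidal representations of $\GL_n/\mathbb{Q}$ with trivial central character and analytic conductor at most $Q$ have a total of $O_n((QT)^{c_n(1-\sigma)})$ zeros with $\Re s>\sigma$ and $|\Im s|\le T$, where $c_n$ depends only on $n$. Thus there is a $\delta=\delta(\eta)>0$ such that at most $B/2$ of our representations have a zero with $\Re s>1-\delta$ and $|\Im s|\le T$. Let $\cE$ consist of the indices that occur in them.

Let $\pi$ be any of the others. The Mellin transform of $\Omega$ is $O((1+|s|)^{-6})$ in the critical strip, and prime powers contribute $O(Y^{3/4})$ to the explicit formula \cite[Theorem~5.11]{IK}, by \cite{KS}. Hence
$$
\sum_p\lambda_\pi(p)\Omega(p/Y)\log p\ll(Y^{1-\delta}+Y^{3/4})\log T.
$$
This gives the case $j\ne k$. For $j=k$ we use $\lambda_j(p)^2=1+\lambda_{\Sym^2f_j}(p)$ and the prime number theorem.
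\end{proof}

The algorithms do not need to know $\cE$.

\subsection{A suitable choice of $\vartheta$}\label{sub:random}
Let $L_1$ and $L_2$ be the least integers with $B^{L_1}\ge THB^3/M$ and $B^{2L_2}\ge M$. Put $L=L_1+2L_2$ and $R=2B$. Thus $THB^3\le B^L\le TB^{O(1)}$. We take
$$
\vartheta_i=B\sum_p\gamma_{i,p}b_p^B\quad(1\le i\le L),\qquad
\xi_a=\sum_{|n|e^{|t|}\le X}\gamma'_{a,n,t}e_{n,t}\quad(1\le a\le R),
$$
where the $\gamma_{i,p}$ are real and the $\gamma'_{a,n,t}$ complex standard Gaussians, all independent. We start again if one of them exceeds $B$ in modulus, which has probability at most $T^{O(1)}e^{-B^2/2}$. The Gaussians are stored to $H$ binary places. This changes $\vartheta_i(j)$ and $\xi_a(j)$ negligibly, and we suppress it, since each condition below is used with room to spare. We write $\bxi(j)=(\xi_a(j))_a\in\C^R$.

For $c\in\Z/B\Z$, let $\psi_c$ be the $\frac1{2B}$-bump of the arc $[c/B,(c+1)/B]$. Then $\sum_c\psi_c=1$, and $\psi_c$ is supported on an arc of length $\frac3{2B}$ and equals $1$ on an arc of length $\frac1{2B}$. Let $\psi_*$ be the $\frac1{2B}$-bump of $[-\frac1{20},\frac1{20}]$. A \emph{cell} is a tuple $\bc\in(\Z/B\Z)^L$, and its filter is
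$$
\Psi_\bc(j)=1_\cJ(j)\psi_*(\vartheta_0(j))\prod_{i=1}^L\psi_{c_i}(\vartheta_i(j)).
$$
We have $\sum_\bc\Psi_\bc(j)\le1$, with equality if $|r_j-T|\le H/2$, and at most $2^L$ of the terms are non-zero. A \emph{block} is a tuple $\bc'\in(\Z/B\Z)^{L_1}$. It contains the cells that begin with $\bc'$, and we put
$$
\cJ(\bc')=\bigl\{j\in\cJ:\vartheta_i(j)\in[(c_i-1)/B,(c_i+2)/B]+\Z\text{ for }1\le i\le L_1\bigr\}.
$$

\begin{proposition}\label{prop:random}
With probability $1-o(1)$, the following hold.
\begin{enumerate}
\item[(i)] Each $\Psi_\bc$ is supported on at most $R$ indices.
\item[(ii)] If $\cJ(\bc')\cap\cE=\emptyset$, the matrix $\bigl(\sum_pb_p^M(j)b_p^M(k)\bigr)_{j,k\in\cJ(\bc')}$ has all of its eigenvalues in $[\frac12,\frac32]$.
\item[(iii)] For each $\bc$ and $j\in\supp\Psi_\bc$, the vector $\bxi(j)$ has distance at least $T^{-C_1}$ from the span of the $\bxi(k)$ with $k\in\supp\Psi_\bc$, $k\ne j$.
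\end{enumerate}
\end{proposition}
\begin{proof}
Let $q=4\lceil\log T\rceil$, and take at most $q$ distinct indices in $\cJ\setminus\cE$. By Lemma~\ref{lem:orth}, the values of $\vartheta_i$ at these indices form a Gaussian vector whose covariance matrix is at least $\frac12B^2$ times the identity. Its distribution modulo $1$ has Fourier coefficients at most $\exp(-\pi^2B^2|\mathbf n|^2)$. Hence the joint density of these values modulo $1$, over all $1\le i\le L$, is
\begin{equation}\label{eq:unif}
1+O(e^{-B}).
\end{equation}

(i) The probability that the support of some $\Psi_\bc$ contains $q$ indices outside $\cE$ is at most $2B^L(\#\cJ)^q(2/B)^{Lq}\le2B^{L-q}=o(1)$. It remains to note that $\#\cE+q\le R$.

(ii) Let $G$ be the matrix in the statement, formed with all $j,k\in\cJ\setminus\cE$, and let $A$ be its off-diagonal part. By Lemma~\ref{lem:sieve}, $\|G\|\le K:=THB/M$. Since $(G^2)_{jj}\le\|G\|G_{jj}$, the columns of $A$ have norm at most $\sqrt{2K}$. Also $\|A\|\le K+2$, and the entries of $A$ are $O((\log T)^{-4})$.

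We use a theorem of Tropp \cite[Theorem~1.1]{tropp}. If $A$ is an $n\times n$ Hermitian matrix with zero diagonal, $q\ge\max(2,2\log n)$, and $S$ contains each index independently with probability $\rho$, then the principal submatrix $A_S$ satisfies
$$
\bigl(\E\|A_S\|^q\bigr)^{1/q}\ll q\max_{j,k}|A_{jk}|+\sqrt{\rho q}\max_k\Bigl(\sum_j|A_{jk}|^2\Bigr)^{1/2}+\rho\|A\|.
$$
We take $\rho=(3/B)^{L_1}$, so that $\rho K\ll B^{-2}$, and obtain $\E\Tr A_S^q\le\#\cJ\,(\log T)^{-q}$. Each term in the expansion of this trace involves at most $q$ indices. By \eqref{eq:unif}, the expectation therefore changes by $O((\#\cJ)^qe^{-B})$ if we take $S=\cJ(\bc')\setminus\cE$ instead. Markov's inequality now shows that $\|A_S\|>\frac14$ with probability $O(T^{-10})$. There are at most $T$ blocks, and the diagonal entries of $G$ are $1+o(1)$.

(iii) Fix $\vartheta$ satisfying (i). By \eqref{eq:lower}, each combination $\xi_a(j)-\sum_{k\in\cJ,\,k\ne j}\alpha_k\xi_a(k)$ has variance at least $T^{-O(1)}$. Thus the conditional variance of $\xi_a(j)$, given all $\bxi(k)$ with $k\in\cJ\setminus\{j\}$, is at least $T^{-O(1)}$. By (i), there is a unit vector orthogonal to the span in question. The component of $\bxi(j)$ along it is conditionally Gaussian with the same variance. If $C_1$ is large enough, this component is smaller than $T^{-C_1}$ with probability at most $T^{-10}$. There are $O(TH)$ pairs $(\bc,j)$ to consider.
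\end{proof}

\section{Computing the table}\label{sec:table}
Put $x(j)=\sin2\pi\vartheta_0(j)$. On $\cJ$ this is an increasing function of $r_j$, whose inverse has Lipschitz constant at most $4H$. The \emph{table} is the collection of numbers
\begin{equation}\label{eq:table}
\langle\Psi_\bc^s\,x^k\xi_a,\xi_b\rangle,\qquad\bc\in(\Z/B\Z)^L,\quad s\in\{1,2\},\quad0\le k\le2R,\quad1\le a,b\le R.
\end{equation}
It has $TB^{O(1)}$ entries, and Proposition~\ref{prop:filter} computes any one of them in time $TB^{O(1)}$.

\begin{proposition}\label{prop:table}
There is a procedure, running in time $T^{2-1/\beta}B^{O(1)}$, which either aborts or returns the whole table to within $e^{-B^5}$. It does not abort if Proposition~\ref{prop:random}\emph{(ii)} holds.
\end{proposition}

We treat the blocks one at a time. Fix a block $\bc'$, and write $b_p=b_p^M$.

\subsection{The matrices of a block}
Let $Q=B^8$. We choose filters $\phi_0,\ldots,\phi_Q$, with values in $[0,1]$ and supported in $\cJ(\bc')$, such that $\phi_0=1$ on $\supp\Psi_\bc$ for every cell $\bc$ of the block, and $\phi_q=1$ on $\supp\phi_{q-1}$. For this we take products of $B^{-10}$-bumps in $\vartheta_0,\ldots,\vartheta_{L_1}$, and lengthen each arc by $B^{-10}$ at both ends when passing from $q-1$ to $q$. Let
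$$
\cD=\{\phi_qb_p:1\le q\le Q,\ p\le M\}\cup\{\phi_0\xi_a:1\le a\le R\}.
$$
We will need the matrices $(\langle Fd,d'\rangle)_{d,d'\in\cD}$ for $B^{O(1)}$ multipliers $F$. These are the functions $\psi_c(\vartheta_i)^s$ with $c\in\Z/B\Z$, $i>L_1$ and $0\le s\le4$, and the functions
$$
F_{s,k}=x^k\Bigl(\psi_*(\vartheta_0)\prod_{i=1}^{L_1}\psi_{c_i}(\vartheta_i)\Bigr)^s,\qquad s\in\{1,2\},\quad0\le k\le2R.
$$

\begin{lemma}\label{lem:matrices}
These matrices can be computed to within $e^{-B^7}$ in time $TB^{O(1)}$.
\end{lemma}
\begin{proof}
Each $F'=F\phi_q\phi_{q'}$ is a filter. We have $\lambda_j(p)\lambda_j(p')=\lambda_j(pp')+\delta_{p,p'}$ and $pp'\le T$, and $1-\chi_2$ is negligible on $\cJ$. Hence the entries $\langle F\phi_qb_p,\phi_{q'}b_{p'}\rangle$, for all $p$ and $p'$ at once, can be read off from the numbers $\langle F'e_{1,0},e_{n,0}\rangle$ with $n\le T$. This takes one application of Proposition~\ref{prop:filter}. For the entries that involve $\xi_a$ we apply the same proposition with $P=\xi_a$.
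\end{proof}

\subsection{Procedure}
By a \emph{vector} we mean a linear combination of $\cD$ with coefficients at most $T^{C_2}$, where $C_2$ is sufficiently large. Given a vector $f$ and a multiplier $F=\psi_c(\vartheta_i)^s$ with $s\in\{1,2\}$, we look for a vector $f'$ close to $Ff$. Define operators
$$
\mathcal S_qy=\sum_p\langle y,\phi_qb_p\rangle\phi_qb_p,
$$
and set
\begin{equation}\label{eq:iter}
y_0=Ff,\qquad y_q=(1-B^{-1/2}\mathcal S_q)y_{q-1}\quad(1\le q\le Q),\qquad f'=y_0-y_Q.
\end{equation}
Each $y_q$ is $Ff$ minus a combination of $\cD$. Thus the matrices of Lemma~\ref{lem:matrices} give all of the inner products in \eqref{eq:iter}, and they also give $\|Ff-f'\|^2$. We \emph{reject} the block if a coefficient exceeds $T^{C_2}$, or if the computed value of $\|Ff-f'\|^2$ exceeds $e^{-2B^6}$. Otherwise we have proved that $\|Ff-f'\|\le2e^{-B^6}$.

We start from the vectors $\phi_0\xi_a$ and apply this step $L_2$ times in succession. Unless the block is rejected, we obtain vectors within $O(e^{-B^6})$ of all of the functions
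$$
\phi_0\xi_a\prod_{L_1<i\le L_1+L_2}\psi_{c_i}(\vartheta_i)^s
\qquad\text{and}\qquad
\phi_0\xi_b\prod_{L_1+L_2<i\le L}\psi_{c_i}(\vartheta_i)^s.
$$
There are only $M^{1/2}B^{O(1)}$ of each kind. The entry \eqref{eq:table} is the inner product of $F_{s,k}$ times the first function with the second. Hence we obtain the entries for all cells of the block, to within $T^{O(1)}e^{-B^6}\le e^{-B^5}$.

We process together all vectors that are to be multiplied by the same $F$. The work then consists of $B^{O(1)}$ products of a square matrix of order $MB^{O(1)}$ by a matrix with $M^{1/2}B^{O(1)}$ columns, and of $MB^{O(1)}$ scalar products of length $MB^{O(1)}$. Including Lemma~\ref{lem:matrices}, a block costs $(T+M^\beta)B^{O(1)}=TB^{O(1)}$.

For a rejected block we compute each of its $MB^{O(1)}$ entries directly by Proposition~\ref{prop:filter}. We abort if more than $B^2$ blocks are rejected.

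\subsection{Proof of Proposition~\ref{prop:table}}
We have seen that any table returned is accurate. The total time is at most
$$
(B^{L_1}T+MT)B^{O(1)}\le T^{2-1/\beta}B^{O(1)},
$$
since $\beta\ge2$. At most $4^{L_1}B\le B^2$ of the sets $\cJ(\bc')$ meet $\cE$. It therefore suffices to show that a block is not rejected if the eigenvalue bound in (ii) holds for it.

For such a block and any $y\in\cH$,
$$
\langle\mathcal S_qy,y\rangle=\sum_p\Bigl|\sum_jw_j\phi_q(j)y(j)b_p(j)\Bigr|^2
\in\bigl[\tfrac12B^{-1/4}\|\phi_qy\|^2,\ \tfrac32B^{1/4}\|\phi_qy\|^2\bigr].
$$
Thus $0\le1-B^{-1/2}\mathcal S_q\le1$ as operators. If $y$ is supported in $\supp\phi_{q-1}$ then $\phi_qy=y$, so $(1-B^{-1/2}\mathcal S_q)y$ is supported in $\supp\phi_q$ and has squared norm at most $(1-\frac12B^{-3/4})\|y\|^2$. Hence the $Q$ steps in \eqref{eq:iter} shrink a function supported in $\supp\phi_0$ by a factor $e^{-B^7}$, and they do not enlarge any other function.

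Suppose that $f$ is within $\Delta\le1$ of the function that it is meant to represent. That function is supported in $\supp\phi_0$ and has norm at most $\max_a\|\xi_a\|\le T^{O(1)}$. Then all of the $y_q$, and hence the coefficients of $f'$, are bounded by a power of $T$ that does not depend on $C_2$. Allowing for the errors in the matrices, we have $\|Ff-f'\|\le\Delta+T^{O(1)}e^{-B^7}$, and $f'$ is within $2\Delta+T^{O(1)}e^{-B^7}$ of its own target. Since $\Delta=0$ at the start and $L_2\ll1$, all of these errors are $O(T^{O(1)}e^{-B^7})$, and the block is not rejected. \qed

\section{Proofs of the theorems}\label{sec:proofs}
We first describe a deterministic procedure that takes a table and either aborts or returns a list. It runs in time $TB^{O(1)}$. We will see that the list is correct whenever the table is accurate to within $e^{-B^4}$, for \emph{any} values of $\gamma_{i,p}$ and $\gamma'_{a,n,t}$ bounded by $B$. Parts (i) and (iii) of Proposition~\ref{prop:random} are used only to show that it does not abort.

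\subsection{A minorant of the counting measure}
The table contains the $R\times R$ matrices
$$
G_\bc=\sum_jw_j\Psi_\bc(j)\bxi(j)\bxi(j)^*,\qquad
G_{\bc,k}=\sum_jw_j\Psi_\bc(j)^2x(j)^k\bxi(j)\bxi(j)^*.
$$
Let $\kappa=T^{-2C_1-4}$, and define
$$
\ell_{\bc,j}=w_j\Psi_\bc(j)\bxi(j)^*(G_\bc+\kappa)^{-1}\bxi(j),\qquad
m_j=\sum_\bc\Psi_\bc(j)\ell_{\bc,j}.
$$

\begin{lemma}\label{lem:minor}
We always have $0\le m_j\le1$. If \emph{(iii)} holds then $m_j=1-O(T^{-3})$ whenever $|r_j-T|\le H/2$.
\end{lemma}
\begin{proof}
Let $G'$ be $G_\bc$ with its $j$th term removed, and let $\alpha=w_j\Psi_\bc(j)\bxi(j)^*(G'+\kappa)^{-1}\bxi(j)$. The Sherman--Morrison formula gives $\ell_{\bc,j}=\alpha/(1+\alpha)\in[0,1]$. Under (iii), if $\Psi_\bc(j)\ne0$ then the projection of $\bxi(j)$ to $\ker G'$ has length at least $T^{-C_1}$. Hence $\alpha\ge w_j\Psi_\bc(j)T^4$, and $\Psi_\bc(j)(1-\ell_{\bc,j})\le T^{-3}$.
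\end{proof}

The number $\Tr(G_{\bc,k}(G_\bc+\kappa)^{-1})$ is the $k$th moment of the positive measure
$$
\mu_\bc=\sum_j\Psi_\bc(j)\ell_{\bc,j}\,\delta_{x(j)},
$$
and the table determines it to within $T^{O(1)}e^{-B^4}$.

\begin{lemma}\label{lem:prony}
Let $\mu$ be a positive measure on $[-1,1]$ of mass at most $T^2$, whose moments of order up to $2R$ are given to within $e^{-B^4/2}$. In time $B^{O(1)}$ we can either abort or find a positive measure $\nu$ on $[-1,1]$, with at most $R$ atoms, such that $|\int f\dif\mu-\int f\dif\nu|\le e^{-2B}$ for every $1$-Lipschitz $f$ with $|f|\le1$. We do not abort if $\mu$ is supported on at most $R$ points.
\end{lemma}
\begin{proof}
Write $\|p\|$ for the Euclidean norm of the coefficients of a polynomial $p$. Using the given moments, we minimize the positive definite form $\int p^2\dif\mu+e^{-B^3}\|p\|^2$ over real monic $p$ of degree $R$, by solving a linear system. We abort if the minimum exceeds $5^Re^{-B^3}$. If $\mu$ is supported on at most $R$ points, some $p$ with $\|p\|\le2^R$ vanishes on them, so we do not abort.

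If we have not aborted then $\|p\|\le e^{O(B)}$, and $\int|p|\dif\mu\le e^{-B^3/3}$ by Cauchy's inequality. By approximate factorization \cite{pan}, we may replace $p$ by a product $\prod_{i\le R}(z-z_i)$, with known $z_i\in\mathbb{Q}(i)$, that satisfies the same bounds. Let $\delta=e^{-3B}$, and let $U$ be the union of the open discs of radius $2\delta$ about the $z_i$. For a component $U_0$ of $U$, put
$$
u(x)=\frac1{2\pi i}\oint_{\partial U_0}\frac{p(z)-p(x)}{(z-x)p(z)}\dif z
=1_{U_0}(x)-\frac{p(x)}{2\pi i}\oint_{\partial U_0}\frac{\dif z}{(z-x)p(z)},
$$
the second form being valid for $x\notin\partial U_0$. The first form shows that $u$ is a polynomial of degree less than $R$ with coefficients $e^{O(B^2)}$, and we compute it exactly by residues.

We claim that $|u-1_{U_0}|\le e^{O(B^2)}|p|$ on $[-1,1]$. If $x$ is within $\delta$ of some $z_i$, it has distance at least $\delta$ from $\partial U_0$, and we use the second form. Otherwise $|p(x)|\ge\delta^R$, and the claim is trivial. Hence the moments give $\mu(U_0)$ to within $e^{-B^3/4}$. Similarly $\mu([-1,1]\setminus U)\le e^{-B^3/4}$. For each $U_0$ we place a non-negative approximation to $\mu(U_0)$ at the point of $[-1,1]$ nearest to one of the $z_i\in U_0$. Since $U_0$ has diameter at most $4R\delta$, the resulting $\nu$ has the required property.
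\end{proof}

We apply this to each $\mu_\bc$; under (i) it does not abort. We add the resulting measures, and move each atom to the $r\in[T-2H,T+2H]$ for which $\sin(2\pi(r-T)/20H)$ is nearest to it. This gives an explicit positive measure $\nu$ with $TB^{O(1)}$ atoms such that
\begin{equation}\label{eq:nu}
\int f\dif\nu=\sum_jm_jf(r_j)+o(1)
\end{equation}
uniformly for all $e^B$-Lipschitz functions $f$ with $|f|\le1$.

\subsection{Turing's test}
Let $\Phi$ be the standard normal distribution function, and let $W(y)=\sum_j\Phi(y-r_j)$.

\begin{lemma}\label{lem:selberg}
For $y\in[T/2,2T]$ we can compute $W(y)$ to within $10^{-3}$ in time $TB^{O(1)}$.
\end{lemma}
\begin{proof}
We apply the Selberg trace formula \cite[Proposition~2.1]{BP} to the even entire function $h(r)=\Phi(y-r)-\Phi(-y-r)$, for which $\sum_jh(r_j)=W(y)+o(1)$. The identity, elliptic and parabolic terms are integrals of $h$ against explicit functions, which we compute by Lemma~\ref{lem:quad}. The constant eigenfunction contributes $-h(i/2)$. Since $\hat h(t)=e^{-2\pi^2t^2}\sin(2\pi yt)/\pi t$, the sums over hyperbolic classes and prime powers converge uniformly in $y$, so a bounded number of their terms suffices.
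\end{proof}

Put $g(r)=\Phi(T+2B-r)-\Phi(T-2B-r)$. We compute
$$
W(T+2B)-W(T-2B)-\int g\dif\nu=\sum_jg(r_j)(1-m_j)+o(1),
$$
and abort if the result exceeds $\frac1{50}$. By Lemma~\ref{lem:minor}, this does not happen under (iii). Every term on the right is non-negative, and $g=1-o(1)$ on $[T-B,T+B]$. Thus, if we have not aborted, we have proved that nothing is missing, in the sense that
\begin{equation}\label{eq:complete}
\sum_{|r_j-T|\le B}(1-m_j)\le\frac1{20}.
\end{equation}

\subsection{Proof of Theorem~\ref{th:zeros}}
For $y\in[T-1,T+2]$, define the non-decreasing step function
$$
\widetilde N(y)=W(T)+\nu\bigl((-\infty,y]\bigr)-\int\Phi(T-r)\dif\nu(r),
$$
using the computed value of $W(T)$. Let $\delta=e^{-B}$, and choose $e^B$-Lipschitz functions $f^\pm$ with
$$
1_{(-\infty,y-\delta]}\le f^-\le1_{(-\infty,y]}\le f^+\le1_{(-\infty,y+\delta]}.
$$
We have $\sum_jf^\pm(r_j)=W(T)+\sum_j(f^\pm(r_j)-\Phi(T-r_j))$. The terms of the last sum are bounded by $1$, and those with $|r_j-T|>B$ contribute $o(1)$ in absolute value. By \eqref{eq:complete} we may insert the weights $m_j$ at a cost of $\frac1{20}+o(1)$. Then \eqref{eq:nu} gives
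$$
N(y-\delta)-\tfrac14\le\widetilde N(y)\le N(y+\delta)+\tfrac14.
$$
For each integer $j$ with $\widetilde N(T-1)<j-\frac12\le\widetilde N(T+2)$, we output the least $\tilde r_j$ with $\widetilde N(\tilde r_j)\ge j-\frac12$. Since $N$ takes integer values, we have $|\tilde r_j-r_j|\le\delta$, and every $j$ with $r_j\in[T,T+1]$ is included.

The full algorithm draws the Gaussians, computes the table, and runs the procedure of this section. It starts again if anything aborts. Any output is correct, and by Proposition~\ref{prop:random} each attempt succeeds with probability $1-o(1)$. The expected time is $T^{2-1/\beta}B^{O(1)}$. For $\beta=2.05$ we have $2-1/\beta<1.513$, and the theorem follows. \qed

\subsection{Proof of Theorem~\ref{th:cert}}
The certificate consists of the numbers $\gamma_{i,p}$ and $\gamma'_{a,n,t}$, and the table. The verifier checks that the former are bounded by $B$. It then draws independent uniform $z_{i,c}\in[-1,1]$, for $1\le i\le L$ and $c\in\Z/B\Z$. The functions $\sum_cz_{i,c}\psi_c^s$ are tame, so
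$$
F=\sum_\bc z_{1,c_1}\cdots z_{L,c_L}\Psi_\bc^s\,x^k
$$
is a single filter. For each $(s,k,a,b)$, the verifier computes $\langle F\xi_a,\xi_b\rangle$ by Proposition~\ref{prop:filter} and also from the table. It rejects if the two values differ by more than $e^{-2B^4}$. Otherwise it runs the procedure of this section, within its time bound, and accepts if the result is the given list. All of this takes time $TB^{O(1)}$, and a table accurate to within $e^{-B^5}$ passes.

Suppose that some entry is wrong by more than $e^{-B^4}$. The discrepancy is then a multilinear form in the $L$ vectors $(z_{i,c})_c$ with a coefficient of that size. For $z$ uniform in $[-1,1]$ and $\alpha\ne0$, we have $|\alpha z+\alpha'|\ge e^{-B^2}|\alpha|$ with probability at least $1-e^{-B^2}$. Applying this $L$ times, we see that the discrepancy is at least $e^{-B^4-LB^2}$, and so is detected, except with probability $O(e^{-B^2})$. If no entry is wrong by more than $e^{-B^4}$, the procedure returns a correct list or none. \qed

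\subsection{Proof of Theorem~\ref{th:form}}
In one trial we draw $\vartheta$ and $\xi=\xi_1$ as in \S\ref{sub:random}, and a uniformly random cell $\bc$. By Proposition~\ref{prop:filter} we compute, in time $TB^{O(1)}$,
$$
a(n)=\sum_jw_j\Psi_\bc(j)\lambda_j(n)\qquad(1\le n\le T).
$$
If $a(1)\ge1/T$, we compute in the same way the means and variances of $x(j)$ and $\xi(j)$ with respect to the probabilities $\pi_j=w_j\Psi_\bc(j)/a(1)$. We accept if both variances are at most $e^{-B^5}$ and the mean of $x(j)$ corresponds to a height $\tilde r\in[T-\frac12,T+\frac32]$. We then output $\tilde r$ and the ratios $a(n)/a(1)$. Otherwise we make another trial.

Let $j\notin\cE$ with $r_j\in[T,T+1]$. By \eqref{eq:unif}, with probability at least $2^{-L-1}$ there is a cell whose filter equals $1$ at $j$. For any other $k\in\cJ$, Lemma~\ref{lem:orth} gives $\sum_p(b_p^B(j)-b_p^B(k))^2\ge\frac12$, so the differences $\vartheta_i(j)-\vartheta_i(k)$ are also almost uniform modulo $1$. Hence $j$ shares the support of some cell with another index with probability $O(\#\cJ\,(4/B)^L)=o(1)$. It follows that $\Psi_\bc=1_{\{j\}}$ with probability $\gg B^{-L}$, and in that case the trial accepts and outputs $f_j$. These events are disjoint and there are $\gg T$ of them, so the expected number of trials is $B^{O(1)}$.

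It remains to bound the probability of error. By \eqref{eq:lower}, in each trial the values $\xi(j)$, $j\in\cJ$, are $e^{-B^2}$-separated except with probability $T^{O(1)}e^{-2B^2}$. The variance of $\xi$ is $\frac12\sum_{j,k}\pi_j\pi_k|\xi(j)-\xi(k)|^2$. If the values are separated and the trial accepts, we therefore have $1-\sum_j\pi_j^2\le e^{-B^4}$. Then some $\pi_j$ is at least $1-e^{-B^4}$, and the output approximates the data of $f_j$ as claimed. Summing over the trials, the probability of error is at most $e^{-B}$. \qed

\appendix
\section{Rigorous fast summation}\label{app}
The routines in this appendix are standard. We state them in the form that we have used.

\subsection{Quadrature}
\begin{lemma}\label{lem:quad}
Let $I$ be an interval of length $\ell\le e^D$, where $D\ge1$, and let $\rho>0$. There is an explicit rule, with $O((1+\ell/\rho)D)$ nodes and weights $e^{O(D)}$, which gives $\int_If$ to within $e^{-D}$ for every $f$ that is holomorphic and bounded by $e^D$ within distance $\rho$ of $I$.
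\end{lemma}
\begin{proof}
Divide $I$ into pieces of length at most $\rho/10$. On each piece, integrate the polynomial that interpolates $f$ at $n$ equally spaced points. By Cauchy's estimate the interpolation error is at most $e^D10^{-n}$, and we take $n=\lceil2D\rceil$.
\end{proof}

\subsection{Multiple evaluation}
\begin{lemma}\label{lem:conv}
Let $A\ge3$ and $D\ge\log A$. For $m,n\le A$, let $|x_m|\le1$, and let $a_m$ and $b_n$ lie in real intervals $I_1$ and $I_2$ of length $O(A)$. Let $f$ be holomorphic and bounded by $e^D$ within distance $1$ of $I_1+I_2$. Then all of the sums $\sum_mx_mf(a_m+b_n)$ can be computed to within $e^{-D}$ in time $AD^{O(1)}$, given the values of $f$ to $D^{O(1)}$ bits at $AD^{O(1)}$ real points of that region.

In particular, if $\alpha_m,\beta_n$ are real and $\max|\alpha_m|\max|\beta_n|\le A$, then all of the sums $\sum_mx_me^{i\alpha_m\beta_n}$ can be computed to within $e^{-D}$ in time $AD^{O(1)}$.
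\end{lemma}
\begin{proof}
Let $a_m'$ and $b_n'$ be the points of $\frac18\Z$ nearest to $a_m$ and $b_n$. Then
$$
f(a_m+b_n)=\sum_{k,l\ge0}\frac{f^{(k+l)}(a_m'+b_n')}{k!\,l!}(a_m-a_m')^k(b_n-b_n')^l.
$$
The terms with $k+l=d$ contribute at most $e^D7^{-d}$, so we may truncate at $d=O(D)$. For each $(k,l)$, the sum over $m$ is a discrete convolution of length $O(A)$, which we compute by the fast Fourier transform. The derivatives are obtained from finite differences with step $\exp(-D^{O(1)})$.

For the last part, rescale so that the phase is $ab/A$ with $|a|,|b|\le A$. Then use $2ab=(a+b)^2-a^2-b^2$ and $f(z)=e^{iz^2/2A}$.
\end{proof}

\subsection{Matrix products}\label{sub:matrix}
We require of $\beta$ that an $n\times n$ matrix can be multiplied by an $n\times\lceil\sqrt n\rceil$ matrix in time $n^\beta D^{O(1)}$, when the entries have $D\ge\log n$ bits. The schoolbook method gives $\beta=\frac52$. Any $\beta$ greater than the algebraic exponent $\omega(1,1,\frac12)$ is also admissible. Indeed, one applies a fixed bilinear algorithm over $\mathbb{Q}$ recursively in exact arithmetic, and the numbers lengthen by only $O(\log n)$ bits. Le Gall \cite[Table~1]{legall} proved that $\omega(1,1,\frac12)\le2.046681$.

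\end{document}
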